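\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Almost sure invariance of order]{On almost sure invariance of order\\ for finite-type entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein asked whether the order of an entire function with finitely many singular values is determined by its line-complex. Bishop showed that it is not. We prove that the answer is nonetheless positive almost surely, for every probability measure on rooted line-complexes that is invariant under change of root. In fact the order is exactly one, for all positions of the singular values simultaneously. The corresponding statement for meromorphic functions is false, although their deficiencies and ramification indices are almost surely given by the combinatorics.

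We also show that every polynomial, rescaled at a typical point of a lemniscate, grows at most like an entire function of order one. The bounds depend neither on the degree nor on the critical values. Finally, we prove almost sure invariance of order for all measures that are invariant under braiding of the singular values.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{order} of a meromorphic function $f\colon\C\to\Ch$ is
\[ \rho(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log r}, \]
where $T(r,f)$ is the Nevanlinna characteristic. For entire $f$ one may replace $T(r,f)$ by $\log M(r,f)$, where $M$ is the maximum modulus. The \emph{singular values} of $f$ are its critical and asymptotic values and their limit points. The function has \emph{finite type} if they form a finite set. A transcendental entire function belongs to the \emph{Eremenko--Lyubich class} $\B$ if its finite singular values form a bounded set.

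A function of finite type is a covering over the complement of its singular values. The way in which the sheets are joined is recorded by a planar graph, the \emph{line-complex} \cite[Chapter 7]{GO}. Keeping this graph fixed and moving the singular values leads to the following notion from \cite{EL}.

\begin{defn}[Topological equivalence]
Meromorphic functions $f$ and $g$ are \emph{topologically equivalent} if $\psi\circ f=g\circ\phi$ for orientation-preserving homeomorphisms $\psi$ of $\Ch$ and $\phi$ of $\C$.
\end{defn}

\begin{question}[Invariance of order; Epstein, see \cite{ER}]\label{q:order}
Do topologically equivalent entire functions of finite type have the same order?
\end{question}

Epstein and Rempe-Gillen \cite{ER} gave a positive answer under a geometric hypothesis, the \emph{area property}. They also showed that the analogous statement fails in $\B$. For meromorphic functions it fails by work of K\"unzi \cite{Ku}. Bishop \cite{Bi} then answered Question~\ref{q:order} in the negative, using a function with three singular values.

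These counterexamples are all organized around a distinguished centre. Our aim is to show that, for entire functions, this cannot be avoided. If the line-complex looks statistically the same from every sheet, then it determines the order.

\subsection*{Typical line-complexes}
Fix a closed set $S\subset\Ch$ and a base value $w_0\in\C\setminus(S\cup\{0\})$. A \emph{rooted function} is a pair $(f,o)$, where $f$ is a non-constant meromorphic function with singular values in $S$ and $o$ is a point of
\[ Z=Z(f)=f^{-1}(w_0). \]
We identify pairs that differ by an affine change of the independent variable. When $S$ is finite, a rooted function is determined by its line-complex together with one marked sheet.

\begin{defn}[Unimodular random functions]
A random rooted function $(f,o)$ is \emph{unimodular} if
\begin{equation}\label{eq:mtp}
\E\sum_{z\in Z}m(f,o,z)=\E\sum_{z\in Z}m(f,z,o)
\end{equation}
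for every Borel function $m\ge0$ that is invariant under affine changes of variable. It is \emph{ergodic} if every event that does not depend on the root has probability $0$ or $1$.
\end{defn}

This is the \emph{mass transport principle} \cite{AL}; one thinks of $m(f,z,z')$ as the mass sent from $z$ to $z'$. It is the usual way of saying that a root is ``uniformly distributed'' in an infinite set. For finite $S$ it is a condition on the random line-complex alone. Periodic complexes give examples, and so does every limit of polynomials seen from a uniformly chosen sheet (Theorem~\ref{thm:limits}). No independence is assumed, and the local degrees are unrestricted.

\begin{thm}[Almost sure invariance of order]\label{thm:main}
Let $S$ be finite, and let $(f,o)$ be a unimodular random transcendental meromorphic function. Almost surely, if $f$ has an asymptotic value (in particular, if $f$ is entire), then every function $g$ topologically equivalent to $f$ satisfies
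\[ \lim_{r\to\infty}\frac{\log T(r,g)}{\log r}=1 . \]
\end{thm}

By contrast, Drasin \cite{Dr} showed that entire functions of finite type can have any lower order and order with $1/2\le\mu\le\rho\le\infty$. Theorem~\ref{thm:main} makes no use of the area property. It comes from the following estimate, which holds throughout the class $\B$.

\begin{thm}[Law of the iterated logarithm]\label{thm:lil}
There is an absolute constant $C$ such that every unimodular random entire function in $\B$, with $S\subset\overline\D\cup\{\infty\}$ and $w_0=e$, satisfies
\[ \limsup_{r\to\infty}\frac{|\log\log M(r,f)-\log r|}{\sqrt{\log r\,\log\log\log r}}\le C\qquad\text{almost surely.} \]
\end{thm}

The hypothesis of an asymptotic value cannot be omitted from Theorem~\ref{thm:main}. So the distinction between entire and meromorphic functions made in Question~\ref{q:order} is a real one for typical complexes.

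\begin{thm}[Counterexamples among meromorphic functions]\label{thm:counter}
There is a unimodular random meromorphic function with six singular values such that, almost surely, the order takes infinitely many values on its topological equivalence class.
\end{thm}

The deficiencies and ramification indices, on the other hand, are combinatorial in all cases. For $a\in S$, fix a simple loop from $w_0$ around $a$. Let $d_a\in\{1,2,\dots,\infty\}$ be the length of the orbit of $o$ under its monodromy. Thus the face of the line-complex that lies over $a$ and is adjacent to the root has $2d_a$ sides. As usual, $N(r,a)$ and $\overline N(r,a)$ are the integrated counting functions of $a$-points, with and without multiplicity.

\begin{thm}[Value distribution]\label{thm:vd}
Let $S$ be finite, and let $(f,o)$ be an ergodic unimodular random transcendental meromorphic function. Almost surely, for all $a\in S$,
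\[ \lim_{r\to\infty}\frac{N(r,a)}{T(r,f)}=\PP(d_a<\infty)\qquad\text{and}\qquad
\lim_{r\to\infty}\frac{\overline N(r,a)}{T(r,f)}=\E\frac1{d_a}. \]
\end{thm}

\subsection*{Polynomials}
If $f(z)\notin\{0,\infty\}$ and $f'(z)\ne0$, set
\[ \lambda(z)=\Bigl|\frac{f(z)}{f'(z)}\Bigr|\qquad\text{and}\qquad f_z(\zeta)=f\Bigl(z+\zeta\,\frac{f(z)}{f'(z)}\Bigr). \]
Our estimates are uniform enough to give a theorem about all polynomials, with no assumption on their critical values. Recall that the equilibrium measure of the lemniscate $\{|p|=1\}$ is obtained by choosing $\theta$ uniformly, and then a solution of $p(z)=e^{i\theta}$ uniformly.

\begin{thm}[Polynomials have local order at most one]\label{thm:poly}
For every $s>1$ there are $C,c>0$ with the following property. Let $p$ be any non-constant polynomial and let $A\ge1$. Then
\begin{equation}\label{eq:localorder}
\log M(r,p_z)\le 1+Ar^s\qquad\text{for all }r>0
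\end{equation}
holds for all $z\in\{|p|=1\}$ outside a set of equilibrium measure at most $CA^{-c}$.
\end{thm}

Hence the typical rescalings of any sequence of polynomials form a tight family, and all limits in distribution have order at most one. The polynomials $z^n$ show that the statement fails for $s<1$. If the critical values stay bounded, then the limits have order exactly one.

\begin{thm}[Limits of polynomials]\label{thm:limits}
Let $p^{(n)}$ be a possibly random polynomial of degree $n$, with critical values in a fixed compact set $S\subset\overline\D$. Choose $z$ uniformly among the solutions of $p^{(n)}(z)=e$. Then the random functions $p^{(n)}_z$ are tight for locally uniform convergence. Every limit in distribution as $n\to\infty$ is a unimodular random function in $\B$ with finite singular values in $S$, and so has order one almost surely.
\end{thm}

A plane tree has a \emph{true form} if it is equivalent to $f^{-1}([-1,1])$ for an entire function $f$ with finite singular values in $\{-1,1\}$; see \cite{Cui}. Every finite tree has one, given by its Shabat polynomial.

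\begin{cor}[The uniform infinite plane tree]\label{cor:kesten}
The Shabat polynomials of uniformly random plane trees, rescaled at a uniformly random edge, converge in distribution. The limit gives the true form of the uniform infinite plane tree (Kesten's tree), and has order one almost surely.
\end{cor}

\subsection*{Braiding the singular values}
There is a second natural meaning of ``typical''. Let $S$ be finite with $S\cap\C\subset\D$, and let $w_0=e$. By a \emph{braid} we mean a quasiconformal homeomorphism $\beta$ that fixes $S$ pointwise and is the identity outside $\D$. It transforms a rooted function $(f,o)$ into $\beta_*(f,o)=(\beta\circ f\circ\phi^{-1},\phi(o))$, where $\phi$ is quasiconformal and makes the composition meromorphic. A random rooted function is \emph{braid-invariant} if each $\beta_*$ preserves its law. Examples arise from Theorem~\ref{thm:limits} when $p^{(n)}$ is chosen uniformly among the polynomials with prescribed critical values and any prescribed ramification.

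\begin{thm}[Braid-invariant functions]\label{thm:braid}
Let $(f,o)$ be a braid-invariant random transcendental meromorphic function of finite type. Almost surely, the order is constant on the topological equivalence class of $f$.

If $f$ is entire, then almost surely every equivalence $\psi\circ f=g\circ\phi$ can be realized by quasiconformal maps with $|\phi(z)|\asymp|z|$ as $z\to\infty$.
\end{thm}

The estimate $|\phi(z)|\asymp|z|$ is the one that \cite{ER} derives from the area property.

\subsection*{Earlier work}
Theorem~\ref{thm:lil} is a counterpart at infinity of Makarov's law of the iterated logarithm \cite{Ma}, and Lemma~\ref{lem:makarov} is the standard martingale proof of that law. This controls one curve in the root's own tract. The additional difficulty is that other parts of the surface, on which $f$ is much larger, may pass close to the root. Lemma~\ref{lem:transport} deals with this. For the iterates of one polynomial with connected Julia set, the value $1$ reflects the theorem of Manning and Przytycki \cite{Man,Pr} that the Lyapunov exponent of harmonic measure is the logarithm of the degree.

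Theorem~\ref{thm:poly} is a scale-free relative of the theorem of Jones and Wolff \cite{JW}. The idea of moving critical values and applying the maximum principle is due to Eremenko and Hayman \cite{EH} and to Binder, Makarov and Smirnov \cite{BMS}. The proof of Theorem~\ref{thm:vd} follows the pattern of Hochman's ratio ergodic theorem \cite{Ho}. The first part of Theorem~\ref{thm:braid} is in the spirit of Garnett's Liouville theorem for foliations \cite{Ga}.

The conformal \emph{type} of unimodular surfaces and maps was studied in \cite{BS,GR,AHNR}. Iofin \cite{Io} considers surfaces with a fixed periodic net and random branch values. For the macroscopic shape of random true trees, a different question from ours, see \cite{Bia,Lin}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:growth} contains the main estimate and proves Theorem~\ref{thm:lil}. Theorems~\ref{thm:vd} and~\ref{thm:main} are proved in Section~\ref{sec:vd}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Polynomials are treated in Section~\ref{sec:poly} and braids in Section~\ref{sec:braid}. Section~\ref{sec:comments} contains some consequences and open questions.

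\subsection*{Basic notation}
We write $D(a,r)$ for the open disc of radius $r$ about $a$, and set $\D=D(0,1)$ and $\HH=\{\re\zeta>0\}$. Positive constants $C,c$ may change from line to line, and are absolute unless stated otherwise.

We use Koebe's theorems \cite[Chapter 1]{Po} freely. In particular, if $\Phi$ is univalent on $D(\zeta,r)$, then
\begin{equation}\label{eq:koebe}
|\Phi''(\zeta)/\Phi'(\zeta)|\le4/r\quad\text{and}\quad
\Phi(D(\zeta,r))\supset D\bigl(\Phi(\zeta),r|\Phi'(\zeta)|/4\bigr).
\end{equation}
The space of rooted functions carries the topology of locally uniform convergence of the representatives $f_o$.

\section{Rooted functions and their deformations}\label{sec:prelim}

\subsection*{Quasiconformal deformations}
Let $\psi$ be a quasiconformal homeomorphism of $\Ch$. Solving the Beltrami equation for the pullback of its dilatation gives a quasiconformal map $\phi\colon\C\to\C$ for which $\psi_*f=\psi\circ f\circ\phi^{-1}$ is meromorphic. We take $\phi(o)$ as the new root. The operation $\psi_*$ is continuous, because normalized solutions of the Beltrami equation depend continuously on the coefficient \cite{Ah}.

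If $S$ is finite, then $\psi_*f$ depends, up to an affine change of variable, only on the isotopy class of $\psi$ relative to $S$. Moreover, every function topologically equivalent to $f$ has this form. Both facts follow by lifting isotopies; see \cite[Section 3]{EL} and \cite[Proposition 2.3]{ER}.

We shall read off the order from preimages. Let $E\subset\Ch$ consist of three points, and let $n_E(r)$ count the distinct points of $f^{-1}(E)$ in $\overline{D(0,r)}$. By Nevanlinna's two main theorems \cite{GO},
\begin{equation}\label{eq:borel}
\rho(f)=\limsup_{r\to\infty}\frac{\log n_E(r)}{\log r}
\end{equation}
for transcendental $f$. When $\rho(f)<\infty$, the corresponding lower limit is the lower order. A $K$-quasiconformal map satisfies $|z|^{1/K}\lesssim|\phi(z)|\lesssim|z|^K$ near $\infty$. So it changes the order, and the lower order of a function of finite order, by a factor of at most $K$.

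\subsection*{Consequences of unimodularity}
Let $\I$ be the $\sigma$-algebra of events that do not depend on the root.

\begin{lem}[Basic properties]\label{lem:basic}
Let $(f,o)$ be unimodular.
\begin{enumerate}
\item[(a)] If $\sigma$ is the monodromy of a loop in $\Ch\setminus S$, then $(f,\sigma o)$ has the same law as $(f,o)$.
\item[(b)] Unimodularity is preserved by $\psi_*$, and by moving the base value along a path in $\Ch\setminus S$.
\item[(c)] Let $Y=Y(f)\subset Z$ be a Borel, affinely equivariant subset. Then $\PP(o\in Y\mid\I)>0$ almost surely on the event $\{Y\neq\emptyset\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply \eqref{eq:mtp} to $m(f,z,z')=h(f,z')\mathbf 1[z'=\sigma z]$, with $h\ge0$ arbitrary. The operations in (b) identify the old and new sets $Z$ independently of the root, so every transport for the new function is a transport for the old one. For (c), let $A\in\I$ satisfy $\PP(A\cap\{o\in Y\})=0$. Applying \eqref{eq:mtp} to $\mathbf 1_A\mathbf 1[z'\in Y]$ gives $\E(\mathbf 1_A\#Y)=0$.
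\end{proof}

\begin{lem}[Limits]\label{lem:limit}
Suppose that entire functions $f_n$, with finite singular values in a compact set $S$, converge locally uniformly to a non-constant function $f$. Then the finite singular values of $f$ lie in $S$. If $S$ is finite and the roots converge, then the rooted line-complexes converge locally.
\end{lem}
\begin{proof}
Let $U\subset\C\setminus S$ be a disc, and suppose $f(a)\in U$. By Hurwitz's theorem, $f'(a)\ne0$ and there are $a_n\to a$ with $f_n(a_n)=f(a)$. By Koebe's theorem, the branches of $f_n^{-1}$ on $U$ that take $f(a)$ to $a_n$ converge to a branch of $f^{-1}$. Thus $U$ is evenly covered, and lifts of paths converge. For large $n$, the $f_n$ are injective on a fixed neighbourhood of $a$. So a given loop has a closed lift at $a$ if and only if it has a closed lift at $a_n$ for all large $n$.
\end{proof}

\section{Growth in logarithmic tracts}\label{sec:growth}

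In this section $f$ is transcendental meromorphic, $S\subset\overline\D\cup\{\infty\}$ and $w_0=e$. Each component of $\{1<|f|<\infty\}$ is either a punctured neighbourhood of a pole or a \emph{tract}, on which $f$ is a universal covering. Let $Z_\infty$ be the set of points of $Z$ that lie in tracts. For entire $f$ we have $Z_\infty=Z$.

For $z\in Z_\infty$, let $\Phi_z$ be the conformal map of $\HH$ onto the tract containing $z$ with
\[ f\circ\Phi_z=\exp\qquad\text{and}\qquad\Phi_z(1)=z . \]
Then $|\Phi_z'(1)|=\lambda(z)$. Let $\sigma$ be the monodromy of the circle $|w|=e$. It preserves $Z_\infty$, and $\Phi_{\sigma^mz}(\zeta)=\Phi_z(\zeta+2\pi im)$.

Define $u=\log|f|$ on the tracts and $u=0$ elsewhere. This function is continuous and subharmonic. Put
\[ L_z(x)=\max\{u(a)\colon|a-z|\le x\lambda(z)\}. \]
For entire $f$ we have $L_z(x)=\log M(x,f_z)$.

We call $z\in Z_\infty$ \emph{$(x,t)$-regular} if
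\[ e^{-t}\lambda(z)\le|\Phi_z'(s)|\le e^t\lambda(z)\qquad\text{for all }s\in[1,x]. \]

\begin{lem}[Most points are regular]\label{lem:makarov}
Suppose that $(f,\sigma o)$ has the same law as $(f,o)$. Then, for all integers $k\ge1$ and all $t>0$,
\[ \PP\bigl(o\in Z_\infty\text{ is not $(2^k,t)$-regular}\bigr)\le Ce^{-ct^2/k}. \]
\end{lem}
\begin{proof}
Fix $(f,o)$ with $o\in Z_\infty$, and let $g=\log\Phi_o'$. By \eqref{eq:koebe}, $|g'(\zeta)|\le4/\re\zeta$. For an interval $I$ of length $\ell\ge1$, let $g_I$ be the mean of $g(1+iy)$ over $y\in I$. If $y_0\in I$, then
\[ |g(s+iy)-g(\ell+iy_0)|\le4+4\log(\ell/s)\qquad(1\le s\le\ell,\ y\in I). \]
Apply Cauchy's theorem to $g-g(\ell+iy_0)$ on this rectangle. The right side contributes at most $4\ell$ and each horizontal side at most $8\ell$. Hence
\begin{equation}\label{eq:mean}
|g_I-g(\ell+iy_0)|\le20 .
\end{equation}

Choose $m$ uniformly from $\{0,\dots,2^k-1\}$. For $j=k,k-1,\dots,0$, let $I_j$ be the interval of the form $2\pi2^j[l,l+1)$, with $l\in\mathbb Z$, that contains $2\pi m$. Then $X_j=\re g_{I_j}$ is a martingale as $j$ decreases, and by \eqref{eq:mean} its increments are bounded by an absolute constant. Also by \eqref{eq:mean}, for each $s\in[1,2^k]$ the number $\re g(s+2\pi im)$ is within $C$ of some $X_j$. So $\sigma^mo$ is $(2^k,t)$-regular provided that
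\[ 2\max_j|X_j-X_k|+C\le t . \]
By the maximal Azuma--Hoeffding inequality, this fails for a proportion at most $Ce^{-ct^2/k}$ of the values of $m$. Now take expectations and use the invariance under $\sigma$.
\end{proof}

Regularity bounds $L_z$ from below. The next lemma provides the upper bound.

\begin{lem}[Large values rarely come close]\label{lem:transport}
If $(f,o)$ is unimodular, then for all $x,t\ge1$,
\[ \PP\bigl(o\text{ is $(x,t)$-regular and }L_o(x)>e^{11t}x\bigr)\le Ce^{-t}. \]
\end{lem}
\begin{proof}
Let $J=\lceil10t/\log2\rceil$, so that $e^{10t}\le2^J\le e^{11t}$. Let $C_0$ be a large absolute constant. For $j\ge J$, put $y=2^jx$. We say that $z$ is \emph{$j$-attached} to $z'\in Z_\infty$ if $z$ is $(x,t)$-regular and, with $r=x\lambda(z)$,
\begin{equation}\label{eq:attached}
\frac r{C_0j^2}\le y|\Phi_{z'}'(y)|\le C_0r\qquad\text{and}\qquad|\Phi_{z'}(y)-z|\le C_0r .
\end{equation}

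\smallskip\noindent\emph{Claim 1. If $z$ is $(x,t)$-regular and $L_z(x)>e^{11t}x$, then for some $j\ge J$ it is $j$-attached to at least $2^jx$ points.}

There is a point $\Phi(s_0+i\theta)$ within distance $r$ of $z$, where $\Phi=\Phi_{z_1}$ for some $z_1\in Z_\infty$, $0\le\theta<2\pi$ and $s_0>2^Jx$. The curve $\gamma(s)=\Phi(s+i\theta)$ tends to $\infty$. Let $s_1>s_0$ be the first time at which $|\gamma(s_1)-z|=2r$. Then $\gamma([s_0,s_1])$ has length at least $r$.

Since $\sum_{j\ge J}j^{-2}<1$, there are $j\ge J$ and $s\in[s_0,s_1]\cap[y,2y]$, with $y=2^jx$, such that
\[ y|\gamma'(s)|\ge r/j^2 . \]
On the other hand, $|f|>e$ on $\Phi(D(s+i\theta,s/2))$, so this set omits $z$. By \eqref{eq:koebe}, $s|\gamma'(s)|\le16r$.

For integers $0\le m\le y$, the points $y+2\pi im$ lie within a bounded hyperbolic distance of $s+i\theta$ in $\HH$. By the distortion theorem, the distinct points $z'=\sigma^mz_1$ all satisfy \eqref{eq:attached}, if $C_0$ is large enough.

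\smallskip\noindent\emph{Claim 2. At most $Ce^{4t}j^4x$ points are $j$-attached to a given $z'$.}

For $z\in Z_\infty$, consider the disc
\[ W(z)=D\bigl(\Phi_z(x),x|\Phi_z'(x)|/8\bigr)\subset\Phi_z(D(x,x/2)). \]
A point $a$ lies in at most $2x$ of these discs. Indeed, if $a=\Phi_z(\zeta)$ with $\zeta\in D(x,x/2)$, then $e^\zeta=f(a)$. This leaves at most $1+x/2\pi$ choices for $\zeta$, and the pair $(a,\zeta)$ determines $z$.

Put $\ell=y|\Phi_{z'}'(y)|$. If $z$ is $j$-attached to $z'$, then $\ell/C_0\le x\lambda(z)\le C_0j^2\ell$. By regularity, $W(z)$ has radius at least $ce^{-t}\ell$ and lies in $D(\Phi_{z'}(y),Ce^tj^2\ell)$. The claim follows by comparing areas.

\smallskip
Now let each point send unit mass to every point to which it is $j$-attached. By \eqref{eq:mtp} and Claim 2, the probability that $o$ is $j$-attached to at least $2^jx$ points is at most $Ce^{4t}j^42^{-j}$. By Claim 1, the probability in the lemma is at most
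\[ Ce^{4t}\sum_{j\ge J}j^42^{-j}\le Ce^{4t}2^{-J/2}\le Ce^{-t}.\qedhere \]
\end{proof}

\begin{prop}[Growth estimate]\label{prop:growth}
Let $(f,o)$ be unimodular, let $k\ge1$ be an integer and let $t\ge1$. The probability that $o\in Z_\infty$ and
\[ |\log L_o(x)-\log x|>12t\qquad\text{for some }x\in[1,2^k] \]
is at most $C(e^{-ct^2/k}+ke^{-t})$.
\end{prop}
\begin{proof}
By the two lemmas, outside an event of this probability, if $o\in Z_\infty$ then $o$ is $(2^k,t)$-regular and $L_o(2^i)\le e^{11t}2^i$ for $i=0,\dots,k$. By monotonicity, $L_o(x)\le e^{12t}x$ on $[1,2^k]$.

Regularity gives $|\Phi_o(s)-o|\le se^t\lambda(o)$ for $1\le s\le2^k$, and $u(\Phi_o(s))=s$. Hence $L_o(x)\ge xe^{-t}$ for $e^t\le x\le2^k$. For $x<e^t$ the same bound holds because $L_o(x)\ge u(o)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
Apply the proposition with $k=2^i$ and $t=A\sqrt{2^i\log i}$. If the absolute constant $A$ is large, the probabilities are summable in $i$. For $2^{2^{i-1}}\le x\le2^{2^i}$ we have $t\le C\sqrt{\log x\log\log\log x}$. By the Borel--Cantelli lemma, almost surely on $\{o\in Z_\infty\}$,
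\begin{equation}\label{eq:lil}
\limsup_{r\to\infty}\frac{\bigl|\log\max_{|a|\le r}u(a)-\log r\bigr|}{\sqrt{\log r\log\log\log r}}\le C .
\end{equation}
Here we used that an affine change of variable does not affect the left side. For entire $f$, this is the theorem.
\end{proof}

The statement \eqref{eq:lil} does not involve the root. By Lemma~\ref{lem:basic}(c), it holds almost surely on the event that $f$ has a tract.

\section{Value distribution and invariance of order}\label{sec:vd}

\subsection*{An ergodic theorem}
Let $S$ be finite, and let $(f,o)$ be unimodular and transcendental. Suppose that a finite positive measure $\omega_z$ on $\C$ is assigned to each $z\in Z$, in a Borel and affinely equivariant way. Write $|\omega_z|$ for its mass and put $\omega=\sum_z\omega_z$.

Let $n(z,r)$ be the number of points of $Z$ in $\overline{D(z,r)}$. Normalize $f$ so that $o=0$, and set
\[ N_\omega(r)=\int_1^r\omega\bigl(\overline{D(0,s)}\bigr)\frac{ds}s,\qquad N(r)=\int_1^rn(0,s)\frac{ds}s . \]

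\begin{prop}[Averages over discs]\label{prop:ergodic}
If $\E|\omega_o|<\infty$, then almost surely
\[ N_\omega(r)/N(r)\to\E\bigl(|\omega_o|\bigm|\I\bigr). \]
\end{prop}
\begin{proof}
\emph{Step 1: a maximal inequality.} We claim that, for $\alpha>0$,
\begin{equation}\label{eq:maximal}
\PP\Bigl(\omega\bigl(\overline{D(o,r)}\bigr)>\alpha\,n(o,r)\text{ for some }r>0\Bigr)\le\frac C\alpha\,\E|\omega_o| .
\end{equation}
On the set of discs $Q=D(a,s)$, consider the affinely invariant measure $d\Lambda=s^{-3}\,ds\,d\mathrm{Area}(a)$. For a large parameter $H$, put
\[ Z_Q=\{z\in Z\cap Q\colon\lambda(z)\le s\le e^H\lambda(z)\},\qquad\omega_Q=\sum_{z\in Z_Q}\omega_z . \]
Then $\Lambda\{Q\colon z\in Z_Q\}=\pi H$ for every $z\in Z$. For a fixed non-empty finite set $F\subset Z$, we have $\Lambda\{Q\colon F\subset Z_Q\}=\pi H-O(1)$ as $H\to\infty$.

Let $B_Q$ be the set of $z\in Z_Q$ such that $\omega_Q(\overline{D(z,r)})>\alpha\,n(z,r)$ for some $r>0$. By Besicovitch's covering theorem, $\#B_Q\le C|\omega_Q|/\alpha$. Consider the transport
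\[ m(f,z,z')=\frac1{\pi H}\int\mathbf 1[z\in B_Q,\ z'\in Z_Q]\,\frac{|\omega_{z'}|}{|\omega_Q|}\,d\Lambda(Q). \]
The point $z'$ receives at most $C|\omega_{z'}|/\alpha$. The point $z$ sends $\Lambda\{Q\colon z\in B_Q\}/\pi H$. On the event in \eqref{eq:maximal}, finitely many of the measures $\omega_{z'}$ already give the strict inequality, so the mass sent by $o$ tends to $1$ as $H\to\infty$. Now \eqref{eq:maximal} follows from \eqref{eq:mtp} and Fatou's lemma.

Consequently, the almost sure limit statements below pass to limits of families $(\omega_z)$ in the norm given by the expected total variation at the root.

\smallskip\noindent\emph{Step 2: moving the mass.} Let $\tilde\omega_z=|\omega_z|\delta_z$. We claim that $N_\omega-N_{\tilde\omega}=o(N)$ almost surely.

By Step 1, we may assume that there are constants $K\ge1$ and $M(R)$, $R\in\mathbb N$, with the following properties. We have $|\omega_z|\le K$, the support of $\omega_z$ lies in $\overline{D(z,K\lambda(z))}$, and $\omega_z=0$ unless
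\begin{equation}\label{eq:active}
n(z,R\lambda(z))\le M(R)\qquad\text{for all }R\in\mathbb N .
\end{equation}
Only points satisfying \eqref{eq:active} are considered from now on.

We have $N_\omega(r)=\int\ell_r\,d\omega$, where $\ell_r(a)=\log^+(r/\max(1,|a|))$. Fix an integer $R\ge4K$, let $r>e$, and put $\eta(z)=\lambda(z)/|z|$. If $|z|\le R\lambda(z)$, then $n(0,|z|)\le M(2R)$. So there are finitely many such points, and they contribute $O(1)$ to $N_\omega-N_{\tilde\omega}$.

Every other point contributes at most $2K^2\eta(z)$. Those with $\ell_r(z)\ge R\eta(z)$ therefore contribute at most $2K^2N(r)/R$ in total.

Suppose finally that $\ell_r(z)<R\eta(z)<1$, and that $z$ makes a non-zero contribution. Then
\[ r/e\le|z|\le2r\qquad\text{and}\qquad\bigl||z|-r\bigr|\le2R\lambda(z). \]
So $\overline{D(z,3R\lambda(z))}$ meets the circle $|a|=r$ in an arc of length at least $\lambda(z)$. Each point of the circle lies in at most $M(6R)$ such discs; to see this, apply \eqref{eq:active} to the largest of them. Hence $\sum\lambda(z)\le2\pi rM(6R)$, and these points contribute $O(1)$.

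Thus $\limsup|N_\omega-N_{\tilde\omega}|/N\le2K^2/R$. As $R$ is arbitrary, the claim follows.

\smallskip\noindent\emph{Step 3.} It remains to treat $\omega_z=h(f,z)\delta_z$ for integrable $h$, which we now allow to be signed. If $h$ is $\I$-measurable, there is nothing to prove.

Suppose that $h=g\circ\sigma-g$, where $g\ge0$ is bounded and $\sigma$ is the monodromy of some loop. Applying Step 2 to the measures $g(f,\sigma z)\delta_{\sigma z}$ shows that the limit is $0$, which equals $\E(h\mid\I)$.

These two kinds of functions span a dense subspace of $L^2$, and hence of $L^1$. Indeed, a function orthogonal to all $g\circ\sigma-g$ is invariant under the monodromy group, which is countable and acts transitively on $Z$. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
Choose a simply connected domain $U\subset\Ch\setminus S$ of full area that contains $w_0$. Let $\omega_z$ be the image of normalized spherical area under the branch of $f^{-1}$ on $U$ that takes $w_0$ to $z$. Then $N_\omega(r)=T(r,f)+O(1)$, by the Ahlfors--Shimizu formula. So, whether or not $f$ is ergodic,
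\begin{equation}\label{eq:TN}
T(r,f)\sim N(r)\qquad\text{almost surely.}
\end{equation}

Now let $a\in S$. The finite orbits of the monodromy around $a$ correspond to the $a$-points of $f$, and the length of an orbit is the multiplicity of the point. If $z$ lies in a finite orbit, let $\omega_z$ be the unit mass at the corresponding $a$-point; otherwise let $\omega_z=0$. Then $N_\omega(r)=N(r,a)+O(1)$. Dividing each $\omega_z$ by the length of the orbit gives $\overline N(r,a)$ instead. Both formulas now follow from Proposition~\ref{prop:ergodic} and \eqref{eq:TN}.
\end{proof}

\subsection*{Invariance of order}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first consider $f$ itself. Since $S$ is finite, it suffices to treat one possible asymptotic value. By Lemma~\ref{lem:basic}(b), we may assume that this value is $\infty$ and that we are in the setting of Section~\ref{sec:growth}. The event in question is then $\{Z_\infty\ne\emptyset\}$.

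For $z\in Z_\infty$, let $\omega_z$ be the image under $\Phi_z$ of normalized length on the segment $[1,1+2\pi i]$. For other $z$, let $\omega_z=0$. Then $\omega$ is the Riesz measure of $v=\max(u-1,0)$. By Jensen's formula, Proposition~\ref{prop:ergodic} and \eqref{eq:TN}, the mean $I(r)$ of $v$ over $|a|=r$ satisfies
\[ I(r)/T(r,f)\to\PP(o\in Z_\infty\mid\I). \]
The limit is positive on our event, by Lemma~\ref{lem:basic}(c). Since $v$ is non-negative and subharmonic,
\[ I(r)\le\max_{|a|\le r}v(a)\le3I(2r). \]
So \eqref{eq:lil} gives $\log T(r,f)\sim\log r$.

By Lemma~\ref{lem:basic}(b), the same holds almost surely for $\psi_*f$, for each fixed quasiconformal $\psi$. There are only countably many isotopy classes relative to $S$ of homeomorphisms that map $S$ into $\mathbb Q(i)\cup\{\infty\}$. Choose quasiconformal representatives $\psi_k$, and discard the null sets for all of them.

Let $g$ be topologically equivalent to $f$ by means of $\psi$, and let $K>1$. There is a $K$-quasiconformal map $\chi$ such that $\psi$ is isotopic, relative to $S$, to some $\chi\circ\psi_k$. Thus $g=\chi_*(\psi_k)_*f$ up to an affine change of variable. So the order and the lower order of $g$ lie in $[1/K,K]$. Now let $K\to1$.
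\end{proof}

\section{A counterexample among meromorphic functions}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Colour the edges of the $3$-regular tree with the colours $1,2,3$, so that adjacent edges have different colours. Take a ball of radius $n$, choose a root in it uniformly, and let $n\to\infty$. The local limit is the randomly coloured \emph{canopy tree}, which is unimodular \cite{AL}. In this tree every vertex has a height $h\ge0$ and one parent, of height $h+1$. A vertex of positive height has two children.

Fix $0<\eps<1/4$, and take a copy of $\Ch$ for each vertex. For every edge of colour $j$, slit the two corresponding spheres along $[j,j+\eps]$ and glue them crosswise. This gives a Riemann surface $X$ with a projection to $\Ch$ that is branched over six points. Take $w_0=-1$, so that the points over $w_0$ correspond to the vertices of the tree.

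Let $v_k$ be the ancestor of the root at height $k$, and let $j$ be the colour of the edge from $v_k$ to its parent. In the sheet of $v_k$, the annulus $\{\eps<|w-j|<1/2\}$ meets no slit and has modulus $\frac1{2\pi}\log\frac1{2\eps}$. The circle $|w-j|=\eps$ bounds a Jordan domain $X_k\subset X$ that contains this annulus and meets fewer than $2^{k+1}$ sheets.

The domains $X_k$ exhaust $X$, and the annuli are disjoint and nested. By Gr\"otzsch's inequality, the conformal radius of $X_k$ at the root is at least $c(2\eps)^{-k}$. Here the constants may depend on the sample and on $\eps$. Hence $X$ is conformally the plane, and the projection is a unimodular random meromorphic function $f^\eps$.

By Koebe's theorem, $X_k$ contains a disc of radius $c(2\eps)^{-k}$ about the root. In this disc no value is taken more than $2^{k+1}$ times. By \eqref{eq:borel},
\[ \rho(f^\eps)\le\frac{\log2}{\log(1/2\eps)} . \]

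On the other hand, points $z,z'\in Z$ in adjacent sheets are related by continuing $(f^\eps)^{-1}$ along one of three fixed loops. The distortion theorem gives $C=C(\eps)\ge2$ such that $\lambda(z')\le C\lambda(z)$ and $|z'-z|\le C\lambda(z)$. The $2^k$ leaves below $v_k$ are within $2k$ steps of the root. So $n(o,C^{2k+1}\lambda(o))\ge2^k$, and $\rho(f^\eps)>0$.

For a given coloured tree, all the functions $f^\eps$ are topologically equivalent. Their orders are positive and tend to $0$ with $\eps$.
\end{proof}

\section{Polynomials}\label{sec:poly}

\subsection*{Bounded critical values}
Let $p$ have degree $n$ and critical values in $\overline\D$, and choose $z$ uniformly in $p^{-1}(e)$. To apply Section~\ref{sec:growth}, fix a zero $a$ of $p$ and put
\[ f(\zeta)=p(a+e^\zeta),\qquad o=\log(z-a). \]
The finite singular values of $f$ lie in $\overline\D$. The function is $2\pi i$-periodic, and $o$ is uniformly distributed among the $n$ classes of $Z(f)$ modulo $2\pi i$. Hence $(f,o)$ is unimodular. With $\kappa=e/f'(o)$, we have
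\begin{equation}\label{eq:transfer}
f_o(\zeta)=p_z\Bigl(\frac{e^{\kappa\zeta}-1}\kappa\Bigr).
\end{equation}

It follows that
\begin{equation}\label{eq:transfer2}
M(x,p_z)\le M(8x,f_o)\qquad\text{for all }x>0.
\end{equation}
To see this, put $y=|\kappa|x$. If $y\le1/2$, then $\overline{D(1,y)}\subset\exp\overline{D(0,2y)}$. If $y>1/2$, then $\overline{D(1,y)}\subset\overline{D(0,3y)}$. The boundary of the latter disc lies in $\exp\overline{D(0,8y)}$, and we apply the maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
All our estimates are uniform, so we may condition on the polynomial $p=p^{(n)}$ when using them. Tightness follows from \eqref{eq:transfer2}, Proposition~\ref{prop:growth} and Montel's theorem.

The set $\{|p|>1\}$ is connected, so $\exp\circ\,\Phi_o$ is injective on $D(n,n)$. This map omits $0$, and \eqref{eq:koebe} gives $n|\Phi_o'(n)|\le4$. By Lemma~\ref{lem:makarov}, $o$ is $(n,\frac12\log n)$-regular with probability tending to one. In that case $|\kappa|=\lambda(o)\le4n^{-1/2}$. By \eqref{eq:transfer}, the functions $p_z$ and $f_o$ therefore have the same limits in distribution.

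Let $F$ be such a limit. The event in Proposition~\ref{prop:growth} is open in the space of normalized entire functions, so the estimate there holds for $F$. As in the proof of Theorem~\ref{thm:lil}, $F$ has order one almost surely. In particular it is transcendental. By Lemma~\ref{lem:limit}, its finite singular values lie in $S$.

It suffices to verify \eqref{eq:mtp} for bounded continuous $m$ that vanish unless $|z-z'|\le K\lambda(z)$ and $1/K\le\lambda(z')/\lambda(z)\le K$, for some $K$. The discs $D(z',\lambda(z')/4)$, $z'\in Z$, are pairwise disjoint by \eqref{eq:koebe}. So both sums have a bounded number of terms, and they depend continuously on the rooted function. The identity holds for uniformly rooted polynomials, and hence for $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kesten}]
Take $S=\{-1,1\}$, and choose at random which of the two classes of vertices lies over $1$. The points of $p^{-1}(e)$ correspond to the edges of the tree. Uniform rooted plane trees converge locally to Kesten's tree for the geometric offspring distribution; see \cite{Ja}. By Lemma~\ref{lem:limit}, every limit $F$ in Theorem~\ref{thm:limits} has this tree. The rooted, coloured tree determines $F$, so the limit is unique.
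\end{proof}

\subsection*{Arbitrary critical values}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
In this proof, constants may depend on $s$. Write $p_z(\zeta)/p(z)=1+\sum_{k=1}^na_k\zeta^k$, and define
\[ H(p,z)=\max_{1\le k\le n}k^{1/s}|a_k|^{1/k}. \]
If \eqref{eq:localorder} holds, then Cauchy's estimate with $r=(k/A)^{1/s}$ gives $H\le e^2A^{1/s}$. Conversely,
\[ |a_k|r^k\le2^{-k}(2Hr/k^{1/s})^k\le2^{-k}\exp\bigl((2Hr)^s\bigr), \]
so \eqref{eq:localorder} holds with $A=(2H)^s$. It therefore suffices to find $t\in(0,1/4)$ such that
\[ I(p)=\frac1{2\pi n}\int_0^{2\pi}\sum_{p(z)=e^{i\theta}}H(p,z)^t\,d\theta \]
is bounded independently of $p$ and $n$. We may assume that $n\ge2$.

\smallskip\noindent\emph{Step 1: critical values in $\overline\D$.} Choose $z$ according to equilibrium measure, with $p(z)=e^{i\theta}$. Let $\Phi$ be the local solution of $p\circ\Phi=\exp$ with $\Phi(i\theta)=z$. Let $d\le1$ be maximal such that $\Phi$ is holomorphic on $D(i\theta,d)$. Then $\Phi$ extends to $\HH\cup D(i\theta,d)$, and is univalent on each disc of radius at most $1$ in this domain.

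Suppose that $d<\delta\le1$. Then $\Phi$ tends to a critical point $b$ of $p$ along some radius of $D(i\theta,d)$. For a given $b$, this confines $\theta$ to a set of length at most $2\delta$. For each such $\theta$ it leaves at most $\deg_bp$ choices of $z$. Since $\sum_b\deg_bp\le2n$, we obtain
\begin{equation}\label{eq:d}
\PP(d<\delta)\le\delta .
\end{equation}

Put $z_1=\Phi(1+i\theta)$. Given $\theta$, this point is uniformly distributed in $p^{-1}(e^{1+i\theta})$. So \eqref{eq:transfer2} and Proposition~\ref{prop:growth} apply to $e^{-i\theta}p$ at $z_1$. For large $T$ and $k\ge1$, use the proposition on $[1,2^{k+3}]$, with its parameter $t$ replaced by
\[ \tfrac1{12}\bigl(T+(s-1)(k-1)\log2-\log8\bigr). \]
It shows that the probability that $\log M(x,p_{z_1})>e^Tx^s$ for some $x\in[2^{k-1},2^k]$ is at most $Ce^{-c(T+k)}$. Summing over $k$ gives a random number $A_1\ge1$ with
\begin{equation}\label{eq:A1}
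\log M(x,p_{z_1})\le A_1x^s\quad(x\ge1),\qquad\PP(A_1>A)\le CA^{-c}.
\end{equation}

For $0\le y\le1$, the map $\Phi$ is univalent on the disc about $y+i\theta$ of radius $\max(y,d-y)\ge(y+d)/3$. By \eqref{eq:koebe},
\[ |\Phi'(y+i\theta)|\le B\lambda(z_1),\qquad\text{where }B=(2/d)^{12}. \]
Hence both $\lambda(z)$ and $|z-z_1|$ are at most $B\lambda(z_1)$. For $r\ge d/4$, this gives
\[ \log M(r,p_z)\le A_1B^s(1+r)^s\le A_1(5B/d)^sr^s . \]
For $r<d/4$, the disc $D(z,r\lambda(z))$ lies in $\Phi(D(i\theta,d))$, so $\log M(r,p_z)\le1$. By \eqref{eq:d} and \eqref{eq:A1}, we have $\PP(H>A)\le CA^{-c}$. Thus $I(p)\le C$ for a sufficiently small $t$, which we now fix.

\smallskip\noindent\emph{Step 2: moving the critical values.} Fix $n$. Let $\delta$ be the minimum of $1$ and the distance from $p(z)=e^{i\theta}$ to the critical values. By Koebe's theorem, $|p_z|\le2$ on $D(0,\delta/4)$, so $H\le8n/\delta$. As $t<1/4$, the integrand defining $I$ is bounded in $L^2(d\theta)$, uniformly over all polynomials of degree $n$. Hence $I$ is bounded and continuous on the set of these polynomials.

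The quantity $I$ is unchanged by affine changes of variable. So we may restrict to the polynomials
\[ p^b(z)=\int_0^z\prod_{j=1}^{n-1}(\zeta-b_j)\,d\zeta,\qquad b\in\C^{n-1}. \]
The map $b\mapsto(v_1,\dots,v_{n-1})$, with $v_j=p^b(b_j)$, is a homogeneous polynomial map. It vanishes only at $0$, since a polynomial whose only critical value is $0$ has just one zero. Hence it is a finite map.

Suppose that $|v_j|>1$ for our polynomial. Keep all the other coordinates $v_i$ fixed. This defines an algebraic curve through $b$. Let $X$ be the normalization of an irreducible component containing $b$. Then $X$ is a compact Riemann surface with finitely many punctures, and $v_j\colon X\to\C$ is proper.

For all but finitely many $\theta\in[0,2\pi)$, the $n$ solutions of $p^b(z)=e^{i\theta}$ remain simple throughout $\Omega=\{|v_j|>1\}\subset X$. They and their coefficients $a_k$ are therefore locally holomorphic on $\Omega$. So $H^t$ is subharmonic along each solution, and $I$ is subharmonic on $\Omega$. Being bounded, $I$ extends subharmonically across the punctures. By the maximum principle, there is a point of $X$ with $|v_j|=1$ at which $I$ is at least as large as at $b$.

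After at most $n-1$ such moves, all critical values lie in $\overline\D$ and $I$ has not decreased. Step 1 now gives $I(p)\le C$.
\end{proof}

\section{Braid-invariant functions}\label{sec:braid}

Let $S\cap\C=\{s_1,\dots,s_q\}\subset\D$. Consider the quasiconformal homeomorphisms of $\C$ that are the identity near $\infty$. Let $\T$ be the set of their classes under compactly supported isotopy relative to $S$. The map
\[ \pi\colon\T\to\mathcal C,\qquad[\psi]\mapsto(\psi(s_1),\dots,\psi(s_q)), \]
is the universal covering of the space $\mathcal C\subset\C^q$ of $q$-tuples of distinct points \cite{Bir}. Two points in the same fibre have the form $[\psi]$ and $[\psi\circ\beta]$, where $\beta$ is a braid.

For $\tau=[\psi]$, put $f^\tau=\psi_*f$. Up to affine changes of variable and post-composition with M\"obius transformations, these are all the functions topologically equivalent to $f$. Moreover,
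\begin{equation}\label{eq:equivariant}
f^{[\psi\circ\beta]}=(\beta_*f)^{[\psi]} .
\end{equation}

Near $\tau_0\in\T$, use $v=\pi(\tau)$ as a coordinate, and let $v^0=\pi(\tau_0)$. Choose smooth functions $\chi_j$, equal to $1$ at $v_j^0$ and supported in small disjoint discs about these points. Put $\theta_v(w)=w+\sum_j(v_j-v_j^0)\chi_j(w)$. Then
\begin{equation}\label{eq:local}
f^\tau=\theta_v\circ f^{\tau_0}\circ\phi_v^{-1},
\end{equation}
where $\phi_v$ is quasiconformal, fixes $0$ and $1$, and depends holomorphically on $v$ \cite{Ah}.

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
\emph{The order.} List the preimages under $f^{\tau_0}$ of three values as $z_1,z_2,\dots$, by increasing modulus. By quasisymmetry, $|z|\le|z'|$ implies $|\phi_v(z)|\le C|\phi_v(z')|$. So \eqref{eq:borel} gives
\[ \frac1{\rho(f^\tau)}=\liminf_{k\to\infty}\frac{\log|\phi_v(z_k)|}{\log k}. \]
For large $k$, the functions on the right are positive and pluriharmonic near $v^0$. By Harnack's inequality and Fatou's lemma, $1/\rho(f^\tau)$ is either identically infinite, or continuous and plurisuperharmonic. Hence
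\[ h(\tau)=\exp\bigl(-1/\rho(f^\tau)\bigr)\in[0,1] \]
and $h^2$ are continuous and plurisubharmonic on $\T$.

By \eqref{eq:equivariant} and braid-invariance, $\E h$ and $\E h^2$ descend to $\mathcal C$. In each variable they are bounded subharmonic functions on a finitely punctured plane. So they are constant.

Consider a small circle about a point of $\T$, in one coordinate direction. The sub-mean-value inequalities for $h$ and $h^2$ on this circle are equalities in expectation, and hence almost surely. So $h$ has variance zero on the circle, and is equal there to its value at the centre. Use a countable dense family of such circles. By continuity, $h$ is almost surely locally constant, and hence constant on $\T$.

\smallskip\noindent\emph{Entire functions.} Now let $f$ be entire, and let $\Phi=\Phi_o$. For $\tau=[\psi]$, write $f^\tau=\psi\circ f\circ\phi^{-1}$, and put $\Phi^\tau=\phi\circ\Phi$ far to the right in $\HH$. This map satisfies $f^\tau\circ\Phi^\tau=\exp$. It therefore extends univalently to the half-plane $\re\zeta>\log\|v\|$, where $\|v\|=\max_j|v_j|$. The function
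\[ b_\tau=(\Phi^\tau)''/(\Phi^\tau)' \]
depends only on $(f,o)$ and $\tau$. By \eqref{eq:local}, it is holomorphic in $\tau$.

Let $x>0$. By \eqref{eq:koebe}, $|xb_\tau(x)|\le8$ when $\|v\|<e^{x/2}$. On this region, braid-invariance shows that
\[ U(v)=\E|xb_\tau(x)|^2\in[0,64] \]
depends only on $v=\pi(\tau)$.

Fix all coordinates except $v_j$. Then $U$ extends to a subharmonic function on $|v_j|<e^{x/2}$. By Jensen's formula, its Riesz mass in $|v_j|<R$ is at most $64/(x/2-\log R)$. Also $\Delta_{v_j}U=4\E|\partial_{v_j}(xb_\tau(x))|^2$.

Let $P$ be a small coordinate polydisc about $\tau_0$, and let $P'$ be the polydisc of half the radius. Integrating over $P$, we see that the expected Dirichlet integral of $\tau\mapsto xb_\tau(x)$ over $P$ is $O(1/x)$. Since this function is holomorphic,
\[ \E\sup_{\tau\in P'}|b_\tau(x)-b_{\tau_0}(x)|=O(x^{-3/2}). \]
Cover $\T$ by countably many such polydiscs, and join any $\tau$ to the class of the identity by a finite chain of them. We conclude that, almost surely, for every $\tau$,
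\[ \int^\infty x^{1/4}\bigl|b_\tau(x)-\Phi''(x)/\Phi'(x)\bigr|\,dx<\infty . \]
So there is $a\ne0$ with $(\Phi^\tau)'(x)=a\Phi'(x)(1+O(x^{-1/4}))$.

The full twist about a circle surrounding $s_1,\dots,s_q$ is a braid, and it acts by $(f,o)\mapsto(f,\sigma^{\pm1}o)$. So Lemma~\ref{lem:makarov} applies, and by Borel--Cantelli $|\Phi'(x)|=x^{o(1)}$ almost surely. Integrating, we get
\[ \Phi^\tau(x)=a\Phi(x)+O(x^{3/4+o(1)}). \]
On the other hand, $|\Phi(x)-o|\ge x|\Phi'(x)|/8=x^{1-o(1)}$ for $x>2$, by \eqref{eq:koebe}. Hence $\phi(z)\sim az$ along the curve $\Phi([1,\infty))$. This curve meets every large circle about the origin. By quasisymmetry, $|\phi(z)|\asymp|z|$ as $z\to\infty$.
\end{proof}

\section{Further comments and questions}\label{sec:comments}

\subsection*{Dynamics and asymptotic values}
Finite order is the key hypothesis in several theorems about the class $\B$. Theorem~\ref{thm:main} makes these available, almost surely, for all entire functions in the equivalence class of a unimodular entire function of finite type. For each of them, every escaping point can be joined to infinity by a curve of escaping points \cite{RRRS}, and the Julia set has Hausdorff dimension two \cite{Ba,Sch}.

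By the Denjoy--Carleman--Ahlfors theorem, a unimodular meromorphic function of finite type almost surely has at most two logarithmic singularities. The functions $e^z$ and $\cos z$ show that two can occur.

\subsection*{Open questions}
Our results concern almost every line-complex, and do not decide Question~\ref{q:order} for an individual one. The null set in Theorem~\ref{thm:main} serves for all positions of the singular values at once, whereas Theorem~\ref{thm:vd} is proved for each position separately. We do not know whether its conclusion holds simultaneously on the whole equivalence class.

We have also not determined the best constant in Theorem~\ref{thm:lil}. It is natural to ask whether it agrees with the best constant in Makarov's law.

Finally, Theorems~\ref{thm:counter} and~\ref{thm:braid} show that both behaviours occur among unimodular meromorphic functions without asymptotic values. It would be interesting to characterize the unimodular laws for which the order is invariant.

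\end{document}
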